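\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\len}[1]{\langle #1\rangle}

\title[Endpoint estimates in the exotic Bessel framework]
{Sharp weighted endpoint estimates in the multi-dimensional exotic Bessel framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension, and for every combination of classical and exotic axes, we determine the power weights for which the Bessel heat semigroup maximal operator, the Riesz transforms and the vertical $g$-function are of strong, weak or restricted weak type. At each endpoint we find the largest Lorentz space $L^{p,q}$ mapped into weak $L^p$. This extends the one-dimensional theorems of Langowski and Nowak and settles the case they left open: at the lower critical weight the $g$-function is of weak type $(p,p)$ if and only if $p\le 2$. For the maximal operator and $p>1$ we also characterize the weak type for arbitrary weights.
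\end{abstract}

\maketitle

\section{Introduction}

Consider on $\R_+^d=(0,\infty)^d$, $d\ge1$, the Bessel operator and its natural measure,
$$
\mathbb{B}_\nu=-\sum_{i=1}^d\Big(\frac{\partial^2}{\partial x_i^2}+\frac{2\nu_i+1}{x_i}\frac{\partial}{\partial x_i}\Big),
\qquad d\eta_\nu(x)=\prod_{i=1}^d x_i^{2\nu_i+1}\,dx .
$$
The $i$th summand has a classical self-adjoint realization when $\nu_i>-1$, and an exotic one when $\nu_i<1$. They differ unless $\nu_i=0$, see \cite[Section 4]{NSS}. We fix a possibly empty set $\E\subset\{1,\dots,d\}$ of exotic axes and always assume that
$$
0\ne\nu_i<1\quad\text{for } i\in\E,\qquad \nu_i>-1\quad\text{for } i\notin\E .
$$

For $d=1$, the power-weighted strong, weak and restricted weak type inequalities for the heat maximal operator and the Riesz transforms were characterized by Betancor, Harboure, Nowak and Viviani \cite{BHNV} in the classical case, and by Langowski and Nowak \cite{LN} in the exotic case. Both papers also treat the vertical $g$-function. Its weak type $(p,p)$, $p>1$, for the exotic critical weight $x^{2\nu p-1}$ was left open in \cite[Section 5]{LN}.

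Less is known for $d\ge2$. When $\E=\emptyset$, the natural measure was treated in \cite{BCC}, and Calder\'on--Zygmund theory gives estimates with Muckenhoupt weights \cite{BCN,CS}. The strong type estimates for the maximal operator and the $g$-function pass to exotic axes by conjugation, but the weak type estimates do not. Nowak, Sj\"ogren and Szarek \cite{NSS} proved that the maximal operator is of weak type $(1,1)$ with respect to $\eta_\nu$ when the exotic parameters are negative. The closest multi-dimensional endpoint analysis known to us is that of Nowak and Sj\"ogren \cite{NoSj}, for the unweighted Laguerre maximal operator. It showed that the number of critical coordinates is decisive.

We give a complete description for all $d$, $\E$, $\nu$ and all measures $x_1^{\delta_1}\cdots x_d^{\delta_d}\,dx$, see Theorems \ref{thm:max}, \ref{thm:riesz} and \ref{thm:g} and Proposition \ref{pro:half}. Each operator assigns to each axis an interval in which $\delta_i$ must lie. On the boundary of the resulting box the following happens.
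\begin{itemize}
\item Restricted weak type holds precisely when at most one $\delta_i$ is at its lower end, that $\delta_i$ is not $-1$, and at most one $\delta_i$ is at its upper end. For $p=1$ the last restriction disappears, and weak type holds.
\item Let $p>1$. An upper end excludes weak type. If the only critical coordinate is a lower end $\delta_i\ne-1$, then the maximal operator is of weak type $(p,p)$. The $g$-function is so if and only if $p\le2$, and the $j$th Riesz transform is so if and only if $j\ne i$ and $p\le2$.
\end{itemize}
The statement about the $g$-function answers the question from \cite{LN}. The one about the Riesz transforms has no one-dimensional counterpart.

For the maximal operator we go beyond power weights. Theorem \ref{thm:all} characterizes the weak type $(p,p)$, $p>1$, for arbitrary weights by a Muckenhoupt type condition. It also shows that the analogous condition does not characterize weak type $(1,1)$ or restricted weak type. For those two properties, and for the other operators, our characterizations concern power weights only.

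As in \cite{BHNV,LN}, we split each operator into a Euclidean local part and Hardy type parts. We keep track of the $\ell^s$ norm in which the dyadic scales are summed: $s=\infty$, $2$ and $1$ for the maximal operator, the $g$-function and the Riesz transforms, respectively. For a Riesz transform in a direction parallel to the critical face, cancellation improves $1$ to $2$. Sharpness is proved by taking traces on that face.

\subsection*{Structure of the paper}
Section \ref{sec:tech} contains the arguments common to all the operators. The main theorems are stated and proved in Section \ref{sec:max} (maximal operators), Section \ref{sec:riesz} (Riesz transforms) and Section \ref{sec:g} ($g$-function).

\subsection*{Notation}
We write $\one=(1,\dots,1)$, $x^\gamma=\prod x_i^{\gamma_i}$, $\len{\gamma}=\sum\gamma_i$, $|x|=\max|x_i|$ and $\rho(x)=\min x_i$. The $j$th coordinate vector is $e_j$, and $\wedge$ denotes the minimum. Cubes have sides parallel to the axes. The Euclidean Gauss--Weierstrass kernel and Hardy--Littlewood maximal operator, in any dimension, are $\W_t$ and $M$. The symbols $\lesssim$ and $\simeq$ hide constants depending only on fixed parameters. Given $\delta\in\R^d$, we put
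$$
\gamma=\delta+\one,\qquad dm(x)=x^\delta\,dx .
$$
We often split the coordinates into two groups, $x=(u,z)$ and $y=(v,\zeta)$. The corresponding factors of $m$ are again denoted by $m$. If the second group is empty, $z$ ranges over one point of mass one. The norms $\|\cdot\|_p$ and the Lorentz norms $\|\cdot\|_{p,q}$ refer to $m$.

\subsection*{Basic terminology}
Throughout, $1\le p<\infty$ and $1\le q\le\infty$. Inequalities are understood for \emph{test functions}, that is, bounded functions with compact support in $\R_+^d$. Strong and weak type $(p,p)$ mean boundedness from $L^p$ to $L^p$ and to $L^{p,\infty}$, respectively. Restricted weak type means the weak type inequality for characteristic functions. For $p>1$ and positive sublinear operators it is equivalent to boundedness from $L^{p,1}$ to $L^{p,\infty}$. We use freely the duality and interpolation of Lorentz spaces \cite{BS}, and Euclidean Calder\'on--Zygmund and Littlewood--Paley theory \cite{St}.

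\section{Technical preparation}\label{sec:tech}

\subsection{Kernels}
Let $\mu_i=-\nu_i$ for $i\in\E$ and $\mu_i=\nu_i$ otherwise. Put
$$
a_i=\mu_i-\nu_i,\qquad b_i=\mu_i+\nu_i+2,\qquad n_i=a_i+b_i=2\mu_i+2,\qquad N=\len{n}.
$$
Thus $(a_i,b_i)$ is $(0,2\nu_i+2)$ on a classical axis and $(-2\nu_i,2)$ on an exotic one. The heat kernel with respect to $\eta_\nu$ is, see \cite{NSS,LN},
$$
\WW_t(x,y)=x^ay^a\,W_t^\mu(x,y),\qquad
W^\mu_t(x,y)=\prod_{i=1}^d\frac{(x_iy_i)^{-\mu_i}}{2t}e^{-(x_i^2+y_i^2)/4t}I_{\mu_i}\Big(\frac{x_iy_i}{2t}\Big).
$$
In this section $T$ is any of the four operators in the table below, where $\kappa_j=1$ for $j\notin\E$ and $\kappa_j=-1$ for $j\in\E$.
$$
\begin{array}{l|c|c|c|c}
T&\D&s&A&B\\ \hline
\text{maximal operator }\WW_*&\mathrm{Id}&\infty&a&b\\
\text{vertical $g$-function }g&t\partial_t&2&a&b\\
\text{Riesz transform }R_j&\sqrt t\,\partial_{x_j}&1&a+\kappa_je_j&b\\
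\text{its formal adjoint }R_j^*&\sqrt t\,\partial_{y_j}&1&a&b+\kappa_je_j
\end{array}
$$
To define them, let
$$
k_t(x,y)=y^{2\nu+\one}\,\D\WW_t(x,y),\qquad K_tf(x)=\int k_t(x,y)f(y)\,dy .
$$
For a function $h$ of $t>0$, let $\N_s(h)=\|h\|_{L^s(dt/t)}$ if $s=2,\infty$, and let $\N_1(h)=\pi^{-1/2}|\int_0^\infty h\,dt/t|$. The first two operators are $Tf(x)=\N_s(K_\cdot f(x))$. The last two are the principal value operators whose kernels with respect to $dy$ are $\pi^{-1/2}\int_0^\infty k_t(x,y)\,dt/t$. For them $|Tf(x)|=\N_1(K_\cdot f(x))$ off the support of $f$.

For $R_j$ and $R_j^*$ with $j\in\E$ we assume $\nu_j<1/2$, except in Proposition \ref{pro:half}. Then in all cases
$$
B_i>0,\qquad A_i+B_i>0,\qquad i=1,\dots,d .
$$
With a small constant $c>0$, which may be decreased as needed, put
$$
G_t(x,y)=t^{-d/2}e^{-c|x-y|^2/t}\prod_{i=1}^d\Big(1\wedge\frac{x_i}{\sqrt t}\Big)^{A_i}\Big(1\wedge\frac{y_i}{\sqrt t}\Big)^{B_i-1}.
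$$

\begin{lem}\label{lem:ker}
The kernels have the following properties.
\begin{itemize}
\item[(a)] $|k_t|\lesssim G_t$. If $\D=\mathrm{Id}$ and $|x-y|\le\sqrt t$, then $k_t(x,y)\simeq G_t(x,y)$.
\item[(b)] If $\sqrt t\le\rho(x)$ and $|x-y|\le\rho(x)/2$, then
$$
\big|k_t(x,y)-\D[\W_t(x-y)]\big|\lesssim \frac{\sqrt t}{\rho(x)}\,G_t(x,y).
$$
\item[(c)] If $d=1$, $\D=\mathrm{Id}$ and $x\le8\sqrt t$, then
$$
\big|k_t(x,y)-x^ay^{b-1}W_t^\mu(0,y)\big|\lesssim\frac{x}{\sqrt t}\,G_t(x,y).
$$
\item[(d)] The function $\widetilde k_t(x,y)=x^{-A}y^{\one-B}k_t(x,y)$ extends continuously to $t>0$, $x,y\in[0,\infty)^d$.
\end{itemize}
\end{lem}

\begin{proof}
Item (d) holds because $W_t^\mu$ is an entire function of the $x_i^2$ and $y_i^2$. In the other items the product structure and Leibniz' rule allow us to take $d=1$.

Let $\theta=I_{\mu+1}/I_\mu$. By the series and the asymptotic expansion of $I_\mu$ \cite[Chapter 5]{Leb}, we have $I_\mu(w)\simeq w^\mu(1+w)^{-\mu-1/2}e^w$ and $0<\theta(w)\lesssim w$, with $\theta(w)/w\to1/n$ as $w\to0$. As $w\to\infty$,
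\begin{equation}\label{asy}
I_\mu(w)=\frac{e^w}{\sqrt{2\pi w}}\big(1+O(1/w)\big),\qquad w(1-\theta(w))=\mu+\tfrac12+O(1/w).
\end{equation}
With $w=xy/2t$, differentiation gives
\begin{equation}\label{logd}
\begin{split}
\partial_x\log W_t^\mu&=\frac{y\theta(w)-x}{2t},\\
t\partial_t\log W_t^\mu&=-\mu-1+\frac{(x-y)^2}{4t}+w(1-\theta(w)).
\end{split}
\end{equation}
By homogeneity let $t=1$, and write $P=1+|x-y|$. We have
$$
W_1^\mu(x,y)\simeq(1+xy)^{-(n-1)/2}e^{-(x-y)^2/4}.
$$
The ratio of any two of $1+x$, $1+y$, $\sqrt{1+xy}$ is $O(P)$. Since $y^{2\nu+1}\WW_1=x^ay^{b-1}W_1^\mu$, this proves (a) for $\D=\mathrm{Id}$. The two expressions in \eqref{logd} are $O((1\wedge x)P^2)$ and $O(P^2)$, respectively. Together with $\partial_x\log x^a=a/x$ and the symmetry in $x,y$, this gives the rest of (a). Integrating the resulting bound for $\partial_xW_1^\mu$ from $0$ to $x$ gives (c).

In (b) we have $y\simeq x\ge1$, and \eqref{asy} yields
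$$
y^{2\nu+1}\WW_1(x,y)=(y/x)^{\nu+1/2}\W_1(x-y)\big(1+O(1/w)\big)=\W_1(x-y)\big(1+O(P/x)\big).
$$
By \eqref{asy} and \eqref{logd}, the logarithmic derivatives of $\WW_t(x,y)$ and $\W_t(x-y)$ in $x$, $y$ or $t$ differ by $O(1/x)$ at $t=1$. This proves (b).
\end{proof}

\begin{lem}\label{lem:low}
There are $\Omega=(0,\varepsilon)^d$ and compact cubes $V_1,V_2\subset\R_+^d$ such that
$$
|Tf(x)|\gtrsim x^A\int f(y)y^{B-\one}\,dy
$$
for test functions $f\ge0$, whenever $x\in\Omega$ and $\operatorname{supp}f\subset V_1$, or $x\in V_2$ and $\operatorname{supp}f\subset\Omega$.
\end{lem}

\begin{proof}
For $\WW_*$ and $g$, $\widetilde k_t(0,0)$ is a non-zero multiple of $t^{-N/2}$. So $\widetilde k_t(x,y)$ has constant sign and is bounded away from $0$ for $1\le t\le2$ and small $x,y$. This suffices.

For $R_j$ put $\widetilde K(x,y)=\int_0^\infty\widetilde k_t(x,y)\,dt/t$. The corresponding function for $R_j^*$ is $\widetilde K(y,x)$. By Lemma \ref{lem:ker}(a),(d), $\widetilde K$ is continuous for $x\ne y$ in $[0,\infty)^d$. Hence it is enough to show that
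\begin{equation}\label{nonz}
\widetilde K(e_j,0)\ne0,\qquad \widetilde K(0,e_j)\ne0 .
\end{equation}
Here $\widetilde k_t=\sqrt t\,x_j^{-1}\partial_{x_j}W_t^\mu$ if $j\notin\E$, and $\widetilde k_t=\sqrt t\,(a_j+x_j\partial_{x_j})W_t^\mu$ if $j\in\E$. We use \eqref{logd}, the formula $W_t^\mu(e_j,0)=Ct^{-N/2}e^{-1/4t}$, and $\int_0^\infty t^{-\sigma}e^{-1/4t}\,dt/t=4^\sigma\Gamma(\sigma)$. Up to positive factors, the two numbers in \eqref{nonz} are
$$
-1\ \text{ and }\ \frac{N+1}{n_j}-1\quad(j\notin\E),\qquad\quad a_j+1-N\ \text{ and }\ a_j\quad(j\in\E).
$$
None vanishes, since $N\ge n_j$, and $a_j+1-n_j=-1$ for $j\in\E$.
\end{proof}

\subsection{Power weights and Lorentz spaces}
Given $T$, $p$ and $\delta$, define
\begin{gather*}
\delta_i^-=-A_ip-1,\qquad\delta_i^+=B_ip-1,\\
L=\{i:\delta_i=\delta_i^-\},\qquad U=\{i:\delta_i=\delta_i^+\}.
\end{gather*}
We call $(p,\delta)$ \emph{admissible} for $T$ if
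\begin{itemize}
\item[(C1)] $\delta_i^-\le\delta_i\le\delta_i^+$ for all $i$;
\item[(C2)] $L$ has at most one element, and $\delta_i\ne-1$ for $i\in L$;
\item[(C3)] $p=1$, or $U$ has at most one element.
\end{itemize}
We also write $\alpha=A+\gamma/p$ and $\beta=B-\gamma/p$. Then (C1) says that all $\alpha_i,\beta_i\ge0$. Moreover $L=\{i:\alpha_i=0\}$ and $U=\{i:\beta_i=0\}$, and these sets are disjoint. Finally, let
$$
q_s=s\quad\text{if } d=1,\qquad q_s=\min(p,s)\quad\text{if } d\ge2 .
$$

\begin{lem}\label{lem:lor}
In {\rm(b)} and {\rm(d)} let the first group of variables be a single coordinate $i$ with $\gamma_i\ne0$. In {\rm(a)} and {\rm(b)} the measure in $z$ may be any $\sigma$-finite measure.
\begin{itemize}
\item[(a)] $\|\phi(u)H(z)\|_{p,\infty}\le\|\phi\|_{p,\infty}\|H\|_p$.
\item[(b)] If $\liminf_{u\to0}u^{\gamma_i/p}|\Phi(u,z)|\ge H(z)\ge0$, then $\|H\|_p\lesssim\|\Phi\|_{p,\infty}$.
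\item[(c)] Let $\xi\in\R^d$. Then $x^\xi\chi_{(0,\varepsilon)^d}\in L^{p,\infty}$ if and only if $\xi_ip+\gamma_i\ge0$ for all $i$, with equality for at most one $i$, and $\gamma_i\ne0$ for that $i$. If equality occurs, the function is in no $L^{p,q}$ with $q<\infty$.
\item[(d)] Let $c_k(\zeta)=\int_{2^{k-1}}^{2^k}|f(v,\zeta)|v^{\gamma_i/p}\,dv/v$, $k\in\mathbb Z$. If $q\le p$, or if $d=1<p$, then $\big\|\,\|(c_k)\|_{\ell^q}\big\|_p\lesssim\|f\|_{p,q}$.
\end{itemize}
\end{lem}

\begin{proof}
Item (a) is Fubini's theorem. In (b), let $\lambda\to\infty$ if $\gamma_i>0$ and $\lambda\to0$ if $\gamma_i<0$. Direct integration gives $\liminf\lambda^pm\{u:|\Phi(u,z)|>\lambda\}\ge H(z)^p/|\gamma_i|$, and Fatou's lemma applies.

Item (c) is a computation when $d=1$. The one-dimensional conditions remain necessary in general, as one sees by confining the other variables to a compact cube. If equality occurs for some $i$, then (a) and (b) show that the function is in $L^{p,\infty}$ exactly when the remaining factor is in $L^p$. This proves (c).

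Item (d) is an identity for $p=q=1$. Let $p>1$ and $m_k=m((2^{k-1},2^k))=C2^{k\gamma_i}$. Then $c_k(\zeta)\lesssim m_k^{1/p}f(\cdot,\zeta)^{**}(m_k)$, where $^{**}$ is the averaged decreasing rearrangement. Since $(m_k)$ is a non-constant geometric sequence, $\|(c_k(\zeta))\|_{\ell^q}\lesssim\|f(\cdot,\zeta)\|_{p,q}$. For $q\le p$, write the $q$th power of the last norm in terms of the distribution function and apply Minkowski's inequality in $L^{p/q}(dm(\zeta))$.
\end{proof}

\subsection{Hardy type operators}
From now on $r$ ranges over $2^{\mathbb Z}$. Define
$$
\A_rf(x)=r^{-d}\int_{|x-y|<r}\prod_{i=1}^d\Big(1\wedge\frac{x_i}r\Big)^{A_i}\Big(1\wedge\frac{y_i}r\Big)^{B_i-1}|f(y)|\,dy
$$
and $S(x,r)=\{i:x_i\le8r\}$. For $\emptyset\ne S\subset\{1,\dots,d\}$ and any $s\in\{1,2,\infty\}$ let
$$
H_s^Sf(x)=\big\|(\A_rf(x))_{r:\,S(x,r)=S}\big\|_{\ell^s}.
$$
Notice that $H_s^S\le H_1^S$.

\begin{pro}\label{pro:hardy}
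Let $(p,\delta)$ be admissible.
\begin{itemize}
\item[(a)] Each $H_1^S$ is bounded from $L^{p,1}$ to $L^{p,\infty}$.
\item[(b)] If $U=\emptyset$ and $S\ne L$, then $H_1^S$ is of weak type $(p,p)$.
\item[(c)] If $p>1$ and $S=L$, then $H_s^S$ is bounded from $L^{p,q_s}$ to $L^{p,\infty}$.
\end{itemize}
\end{pro}

\begin{proof}
Let $u$ and $v$ collect the coordinates in $S$. In this proof $\alpha,\beta,\gamma$ are restricted to $S$, and $\Gamma=\len\gamma$. Put $D_k=\{u:2^{k-1}<|u|\le2^k\}$ and
\begin{gather*}
\phi_k(u)=u^{-\gamma/p}(2^{-k}u)^\alpha\chi_{D_k}(u),\qquad
\psi_k(v)=v^{-\gamma/p'}(2^{-k}v)^\beta\chi_{D_k}(v),\\
F_k(\zeta)=\int\psi_k(v)|f(v,\zeta)|\,dm(v).
\end{gather*}
Let $E_rF(z)$ be the Lebesgue mean of $F$ over $\{\zeta:|\zeta-z|<r\}$ if $\rho(z)>8r$, and $0$ otherwise. If $z$ is absent, $E_r$ is the identity. The weight is comparable to a constant on each such cube, so the $E_r$ are uniformly bounded on $L^p$.

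Suppose that $u\in D_k$ and $S(x,2^l)=S$. Then $l\ge k-3$, and $|v|<9\cdot2^l$ in the integral defining $\A_{2^l}f(x)$. Consequently,
\begin{equation}\label{key}
\A_{2^l}f(x)\lesssim2^{-(l-k)\len\alpha}\phi_k(u)\,E_{2^l}C_l(z),\qquad
C_l=\sum_{k'\le l+4}2^{-(l-k')\len\beta}F_{k'} .
\end{equation}
In the first two cases below we assume that $f$ is a characteristic function if $p>1$ and $U\ne\emptyset$, and we prove $\|H_1^Sf\|_{p,\infty}\lesssim\|f\|_p$. This gives (a) for $S\ne L$, and (b).

\smallskip
\emph{Case 1: $\len\alpha>0$ and $\len\beta>0$.}
By scaling and Lemma \ref{lem:lor}(c), the norms $\|\phi_k\|_{p,\infty}$ and $\|\psi_k\|_{p',\infty}$ are finite and independent of $k$. So is $\|\psi_k\|_{p'}$ if $p=1$ or $U=\emptyset$. H\"older's inequality, in Lorentz spaces when necessary, gives $\sum_k\|F_k\|_p^p\lesssim\|f\|_p^p$. By \eqref{key},
$$
H_1^Sf(x)\lesssim\sum_k\phi_k(u)Y_k(z),\qquad Y_k=\sum_{l\ge k-3}2^{-(l-k)\len\alpha}E_{2^l}C_l .
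$$
The $\phi_k$ have disjoint supports. Lemma \ref{lem:lor}(a) and two applications of Young's inequality on $\mathbb Z$ give
$$
\|H_1^Sf\|_{p,\infty}^p\lesssim\sum_k\|Y_k\|_p^p\lesssim\sum_k\|F_k\|_p^p\lesssim\|f\|_p^p .
$$

\emph{Case 2: $\len\beta=0$.}
Now $S\subset U$, so $\alpha_i>0$ and $\gamma_i=pB_i>0$ for $i\in S$. Thus $\phi_0\in L^p$ and $\Gamma>0$. The function $F=\sum_kF_k$ dominates each $C_l$, and $\|F\|_p\lesssim\|f\|_p$. This is clear for $p=1$. For $p>1$ it holds because $S$ is a singleton, $v^{-\gamma/p'}\in L^{p',\infty}(\R_+,m)$, and $f$ is a characteristic function. We claim that
\begin{equation}\label{vit}
\sum_r r^\Gamma\, m\big\{z:E_rF(z)>\lambda r^{\Gamma/p}\big\}\lesssim\lambda^{-p}\|F\|_p^p,\qquad\lambda>0 .
\end{equation}

If $z$ is absent, this is a geometric sum. Otherwise it suffices to bound the sum over $r\le r_0$, uniformly in $r_0$. For each pair $(z,r)$ that is counted, the cube $Q$ with center $z$ and radius $r$ satisfies $\lambda^pr^\Gamma m(5Q)\lesssim\int_QF^p\,dm$, by Jensen's inequality and $\rho(z)>8r$. Vitali's lemma selects disjoint cubes $Q_\iota$ among these, of radii $r_\iota$, such that each $Q$ lies in some $5Q_\iota$ with $r\le2r_\iota$. The sum is then at most
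$$
\sum_\iota m(5Q_\iota)\sum_{r\le2r_\iota}r^\Gamma\lesssim\lambda^{-p}\sum_\iota\int_{Q_\iota}F^p\,dm,
$$
which proves \eqref{vit}.

For an integer $h\ge-3$ let $Z_h(x)=\sum_k\phi_k(u)E_{2^{k+h}}F(z)$. Substitute $u=2^k\omega$ on $D_k$ and use \eqref{vit} with $\lambda2^{-h\Gamma/p}/\phi_0(\omega)$ in place of $\lambda$. Uniformly in $h$,
\begin{align*}
m\{Z_h>\lambda\}&=\int_{D_0}\sum_k2^{k\Gamma}m\big\{z:\phi_0(\omega)E_{2^{k+h}}F(z)>\lambda2^{k\Gamma/p}\big\}\,dm(\omega)\\
&\lesssim\lambda^{-p}\|\phi_0\|_p^p\|F\|_p^p .
\end{align*}
By \eqref{key}, $H_1^Sf\lesssim\sum_h2^{-h\len\alpha}Z_h$. So $\{H_1^Sf>C\lambda\}$ is covered by the sets $\{Z_h>2^{h\len\alpha/2}\lambda\}$, and we conclude by summing their measures.

\smallskip
\emph{Case 3: $\len\alpha=0$.}
Now $S=L=\{i\}$, $\gamma_i\ne0$, $\beta_i>0$ and $F_k\simeq c_k$. Take $q=s=1$ for (a) and $q=q_s$ for (c). By \eqref{key},
$$
H_s^Sf(x)\lesssim u^{-\gamma_i/p}\,\big\|(E_{2^l}C_l(z))_l\big\|_{\ell^q},
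$$
and $\|(C_l)\|_{\ell^q}\lesssim\|(c_k)\|_{\ell^q}$ pointwise. Since $u^{-\gamma_i/p}\in L^{p,\infty}$, Lemma \ref{lem:lor}(a),(d) finishes the proof if $d=1$.

If $d\ge2$, then $q\le p$ and we need in addition
$$
\Big\|\sum_l(E_{2^l}C_l)^q\Big\|_{p/q}\lesssim\Big\|\sum_lC_l^q\Big\|_{p/q}.
$$
This follows from $(E_rC)^q\le E_r(C^q)$ by duality. Indeed, the adjoints of the $E_r$ with respect to $m$ are dominated by the centered maximal operator over cubes of center $\zeta$ and radius less than $\rho(\zeta)/7$. This local operator is bounded on $L^{(p/q)'}$ for every power weight.
\end{proof}

\subsection{Sufficient conditions}\label{ssec:suf}
For each $\ell\in2^{\mathbb Z}$, partition $\{x:4\ell\le\rho(x)<8\ell\}$ into dyadic cubes of side $\ell$. We call them Whitney cubes. If $Q$ is one of them, $x\in Q$ and $y\in3Q$, then $|x-y|\le\rho(x)/2$. Hence the cubes $3Q$ have bounded overlap, and $x^\delta$ is comparable to a constant on each of them.

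Let $x\in Q$, where $Q$ has side $\ell$. A pair $(t,y)$ is \emph{local} if $t<\ell^2$ and $y\in3Q$, and \emph{global} otherwise. By Lemma \ref{lem:ker}(b), the local pairs contribute to $|Tf(x)|$ at most a constant times
$$
T_{\rm loc}f(x)=|T^0_\ell(f\chi_{3Q})(x)|+M(f\chi_{3Q})(x).
$$
Here $T_\ell^0$ is the Euclidean heat maximal operator, $g$-function or Riesz transform, with $t$ restricted to $(0,\ell^2)$. In the last case it is a Calder\'on--Zygmund operator with an odd kernel, uniformly in $\ell$. The rest of the integral defining $Tf(x)$ then converges absolutely, so the principal values exist a.e.

Summing the Euclidean estimates over $Q$ and interpolating, we see that for every $\delta$ the operator $T_{\rm loc}$ is of weak type $(1,1)$ and bounded on all $L^{p,q}$, $p>1$.

For the global pairs, let $r$ be the least dyadic number exceeding $\max(\sqrt t,|x-y|)$. Replacing $\sqrt t$ by $r$ in the non-exponential factors of $G_t$ changes them by at most a power of $r/\sqrt t$. The exponential absorbs any such power. Hence, for $\sigma\ge0$,
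\begin{equation}\label{glob}
\int_{\max(\sqrt t,|x-y|)\ge\sigma}G_t(x,y)|f(y)|\,dy\lesssim\sum_{r>\max(\sqrt t,\sigma)}\frac{\sqrt t}r\,\A_rf(x).
\end{equation}
By Young's inequality, the $L^s(dt/t)$ norm of the right-hand side is controlled by $\|(\A_rf(x))_{r>\sigma}\|_{\ell^s}$. The choice $\sigma=\ell$ covers all global pairs, and $S(x,r)\ne\emptyset$ for $r>\ell$. Therefore
\begin{equation}\label{control}
|Tf|\lesssim T_{\rm loc}f+\sum_{S\ne\emptyset}H_s^Sf .
\end{equation}

\begin{pro}\label{pro:suf}
Let $(p,\delta)$ be admissible. Then $T$ is bounded from $L^{p,1}$ to $L^{p,\infty}$. If $p>1$ and $U=\emptyset$, it is bounded from $L^{p,q_s}$ to $L^{p,\infty}$. If $p>1$ and $L=U=\emptyset$, it is bounded on every $L^{p,q}$.
\end{pro}

\begin{proof}
The first assertion follows from \eqref{control} and Proposition \ref{pro:hardy}(a). For fixed $\delta$, the strict inequalities in (C1) are open conditions on $p$, so interpolation of the right-hand side of \eqref{control} gives the last assertion. For $L\ne\emptyset$ the second one follows from Proposition \ref{pro:hardy}(b),(c).
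\end{proof}

\subsection{Necessary conditions}

\begin{pro}\label{pro:nec}
If $T$ is of restricted weak type $(p,p)$, then $(p,\delta)$ is admissible. For admissible $(p,\delta)$ the following hold.
\begin{itemize}
\item[(a)] If $p>1$, $q>1$ and $U\ne\emptyset$, then $T$ is not bounded from $L^{p,q}$ to $L^{p,\infty}$.
\item[(b)] If $p=1$ or $L\ne\emptyset$, then $T$ is not of strong type $(p,p)$.
\item[(c)] Let $p>1$, $L=\{i\}$, and let $T$ be bounded from $L^{p,q}$ to $L^{p,\infty}$. Then $q\le p$ if $d\ge2$; $q\le2$ if $T\ne\WW_*$; and $q=1$ if $T$ is $R_i$ or $R_i^*$.
\end{itemize}
\end{pro}

\begin{proof}
Assume restricted weak type. Lemma \ref{lem:low} with $f=\chi_{V_1}$ gives $x^A\chi_\Omega\in L^{p,\infty}$. With $f=\chi_E$, $E$ relatively compact in $\Omega$, it gives $\int_Ey^{B-\gamma}\,dm\lesssim m(E)^{1/p}$. So $y^{B-\gamma}\chi_\Omega$ is in $L^{p',\infty}$ if $p>1$, and bounded if $p=1$. For $p>1$ we have $(B_i-\gamma_i)p'+\gamma_i=p'\beta_i$. Lemma \ref{lem:lor}(c) now yields (C1)--(C3).

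In the same way, boundedness from $L^{p,q}$ to $L^{p,\infty}$ forces $y^{B-\gamma}\chi_\Omega\in L^{p',q'}$, and strong type forces $x^A\chi_\Omega\in L^p$. This proves (a), and (b) for $L\ne\emptyset$.

Suppose that $T$ is of strong type $(1,1)$. Approximating the point mass at $\one$ and using Fatou's lemma, we find that $\N_s(k_\cdot(x,\one))$ is integrable near $x=\one$. Put $x=\one+\epsilon\omega$ with $|\omega|=1$, and rescale $t$ by $\epsilon^2$. Lemma \ref{lem:ker}(a),(b) gives
$$
\liminf_{\epsilon\to0}\epsilon^d\N_s\big(k_\cdot(\one+\epsilon\omega,\one)\big)\ge\N_s\big(\D\W_\cdot(\omega)\big).
$$
The right-hand side is positive for a.e.\ $\omega$, which contradicts the integrability. This completes (b).

We turn to (c). Write $x=(u,z)$ with $u=x_i$, and recall that $A_i=-\gamma_i/p\ne0$. By Lemma \ref{lem:ker}(d), every test function has a trace
$$
\tau_tf(z)=\lim_{u\to0}u^{-A_i}K_tf(u,z).
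$$
Moreover $\liminf_{u\to0}u^{-A_i}|Tf(u,z)|\ge\N_s(\tau_\cdot f(z))$. For $s>1$ this is lower semicontinuity of the norm. For $s=1$ it follows by dominated convergence from Lemma \ref{lem:ker}(a), since $(u,z)$ stays away from the support of $f$. Thus Lemma \ref{lem:lor}(b) gives
\begin{equation}\label{trace}
\|\N_s(\tau_\cdot f)\|_p\lesssim\|f\|_{p,q}.
\end{equation}

Let $\xi=e_j$ if $T$ is $R_j$ or $R_j^*$ with $j\ne i$, and let $\xi=0$ otherwise. For $\varphi\in C_c(\R_+^{d-1})$, a constant if $d=1$, consider
$$
f_\epsilon(v,\zeta)=\epsilon^{A_i}\chi_{(\epsilon,2\epsilon)}(v)\,\varphi(\zeta)\,e^{\mathrm i\xi\cdot\zeta/\epsilon},\qquad\epsilon>0 .
$$
Then $\|f_\epsilon\|_{p,q}=C\|\varphi\|_{p,q}$ with $C$ independent of $\epsilon$. Use homogeneity in the $i$th variable and Lemma \ref{lem:ker}(a),(b) in the others. For fixed $t$ and $z$ this gives
\begin{equation}\label{lim}
\lim_{\epsilon\to0}e^{-\mathrm i\xi\cdot z/\epsilon}\,\tau_{\epsilon^2t}f_\epsilon(z)=\varphi(z)\Lambda(t).
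\end{equation}
With $\Lambda_0(t)=\int_1^2W_t^{\mu_i}(0,v)v^{b_i-1}\,dv>0$, the function $\Lambda$ is
$$
\Lambda(t)=\begin{cases}
\Lambda_0(t),&T=\WW_*,\\
t\Lambda_0'(t),&T=g,\\
\pm\mathrm i\sqrt t\,e^{-t}\Lambda_0(t),&T=R_j,R_j^*,\ j\ne i,\\
\int_1^2\widetilde k_t(0,v)v^{B_i-1}\,dv,&T=R_i,R_i^* .
\end{cases}
$$
In the second line we used $\int\partial_t\W_t=0$. In the last line $\widetilde k_t$ is the one-dimensional kernel of the $i$th axis. We always have $\N_s(\Lambda)>0$; in the last case this follows from \eqref{nonz} for $d=1$ and homogeneity.

By Lemma \ref{lem:ker}(a), for fixed $z$ the convergence in \eqref{lim} is dominated by a multiple of $t^{-(A_i+B_i)/2}e^{-c/t}$. Hence
\begin{equation}\label{lim2}
\liminf_{\epsilon\to0}\N_s(\tau_\cdot f_\epsilon(z))\ge\N_s(\Lambda)|\varphi(z)| .
\end{equation}
Now \eqref{trace} and Fatou's lemma give $\|\varphi\|_p\lesssim\|\varphi\|_{p,q}$ for all $\varphi$. If $d\ge2$, this forces $q\le p$.

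Next fix $\varphi\ne0$ and let $f=\sum_{k=1}^J\pm f_{2^{-k}\epsilon}$. The summands have disjoint supports. The $k$th is $O((2^{-k}\epsilon)^{A_i})$ and lives on a set of measure $O((2^{-k}\epsilon)^{-A_ip})$. Since $A_i\ne0$, it follows that $\|f\|_{p,q}\lesssim J^{1/q}$, uniformly in $\epsilon$ and the signs.

If $T\ne\WW_*$, then $\N_s$ is a Hilbertian seminorm. Average the $p$th power of \eqref{trace} over the signs and use the Kahane--Khintchine inequality to get
$$
\Big\|\Big(\sum_{k=1}^J\N_s(\tau_\cdot f_{2^{-k}\epsilon})^2\Big)^{1/2}\Big\|_p\lesssim J^{1/q}.
$$
Letting $\epsilon\to0$ and using \eqref{lim2} gives $J^{1/2}\lesssim J^{1/q}$, so $q\le2$.

If $T$ is $R_i$ or $R_i^*$, take all signs positive. As $\xi=0$, dominated convergence in \eqref{lim} shows that $\N_1(\tau_\cdot f(z))\to J\N_1(\Lambda)|\varphi(z)|$. Hence $J\lesssim J^{1/q}$ and $q=1$.
\end{proof}

\section{Bessel semigroup maximal operator}\label{sec:max}

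Let $\WW_t$ be the heat semigroup and $\mathbb P_t$ the subordinated Poisson semigroup. We consider $\WW_*f=\sup_{t>0}|\WW_tf|$ and $\mathbb P_*f=\sup_{t>0}|\mathbb P_tf|$. Here
\begin{equation}\label{int}
[\delta_i^-,\delta_i^+]=\begin{cases}[-1,\,(2\nu_i+2)p-1],&i\notin\E,\\ [2\nu_ip-1,\,2p-1],&i\in\E .\end{cases}
\end{equation}
For $d=1$, items (a)--(c) below are \cite[Theorems 2.1, 2.2]{BHNV} and \cite[Theorem 3.2, Proposition 3.6]{LN}.

\begin{thm}\label{thm:max}
Let $d\ge1$, $1\le p<\infty$, $\delta\in\R^d$. With $\delta_i^\pm$ as in \eqref{int}, let $L=\{i:\delta_i=\delta_i^-\}$ and $U=\{i:\delta_i=\delta_i^+\}$. On $(\R_+^d,x^\delta dx)$:
\begin{itemize}
\item[(a)] $\WW_*$ is of strong type $(p,p)$ if and only if $p>1$ and $\delta_i^-<\delta_i<\delta_i^+$ for all $i$;
\item[(b)] $\WW_*$ is of weak type $(p,p)$ if and only if $\delta_i^-\le\delta_i\le\delta_i^+$ for all $i$, $L$ is empty or consists of one exotic axis, and either $p=1$ or $U=\emptyset$;
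\item[(c)] $\WW_*$ is of restricted weak type $(p,p)$ if and only if $\delta_i^-\le\delta_i\le\delta_i^+$ for all $i$, $L$ is empty or consists of one exotic axis, and either $p=1$ or $U$ has at most one element;
\item[(d)] if $p>1$, the conditions in {\rm(c)} hold and $L\cup U\ne\emptyset$, then $\WW_*$ is bounded from $L^{p,q}$ to $L^{p,\infty}$ exactly for $q=1$ when $U\ne\emptyset$, exactly for $q\le p$ when $U=\emptyset$ and $d\ge2$, and for all $q$ when $U=\emptyset$ and $d=1$.
\end{itemize}
The same statements hold for $\mathbb P_*$.
\end{thm}

For example, take the natural measure $\eta_\nu$ and suppose that $\bar\nu=\max_{i\in\E}\nu_i>0$. Strong type holds exactly for $1+\bar\nu<p<1+1/\bar\nu$. If the maximum is attained once, we have restricted weak type at the left endpoint and weak type at the right one. Otherwise restricted weak type fails at both.

\begin{proof}[Proof of Theorem \ref{thm:max}]
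The conditions in (c) are those of admissibility. For $\WW_*$, sufficiency in all items is Proposition \ref{pro:suf} with $s=\infty$, and necessity is Proposition \ref{pro:nec}.

By Lemma \ref{lem:ker}(a) and \eqref{glob} with $\sigma=0$, we have $\WW_*f\simeq\sup_r\A_rf$ for $f\ge0$. Subordination gives $\mathbb P_*f\le\WW_*f$ and, for $f\ge0$,
$$
\mathbb P_rf\gtrsim\int_{r^2}^{2r^2}\WW_tf\,\frac{dt}t\gtrsim\A_rf .
$$
So the two maximal operators have the same mapping properties.
\end{proof}

We now allow an arbitrary weight $w$, positive and finite a.e. The measure $\eta_\mu$ is doubling, with $\eta_\mu\{y:|x-y|<r\}\simeq r^d\prod(x_i+r)^{n_i-1}$. Thus the relation $\WW_*f\simeq\sup_r\A_rf$ can be written as
\begin{equation}\label{HL}
\WW_*f(x)\simeq x^a\sup_{Q\ni x}\frac1{\eta_\mu(Q)}\int_Qf(y)y^{b-\one}\,dy,\qquad f\ge0,
\end{equation}
where $Q$ runs over all cubes in $\R_+^d$. By duality, boundedness of $\WW_*$ from $L^{p,q}(w)$ to $L^{p,\infty}(w)$ implies finiteness of
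$$
[w]_{p,q}=\sup_Q\frac{\|x^a\chi_Q\|_{L^{p,\infty}(w)}\,\|x^{b-\one}w^{-1}\chi_Q\|_{L^{p',q'}(w)}}{\eta_\mu(Q)} .
$$
For $p=1$ we take $q=1$, and the last norm is that of $L^\infty$.

\begin{thm}\label{thm:all}
\leavevmode
\begin{itemize}
\item[(a)] Let $d\ge1$ and $1<p<\infty$. Then $\WW_*$ is of weak type $(p,p)$ with respect to $w\,dx$ if and only if $[w]_{p,p}<\infty$.
\item[(b)] Let $d\ge2$, $\E\ne\emptyset$ and $1\le p<\infty$. There is a weight with $[w]_{p,1}<\infty$ for which $\WW_*$ is not of restricted weak type $(p,p)$.
\end{itemize}
\end{thm}

The proof of (a) adapts Sweeting's argument \cite{Sw} for the multiplier weak type inequality of Muckenhoupt and Wheeden.

\begin{proof}
(a) Only sufficiency remains. By \eqref{HL} and the one-third trick, we may let $Q$ run over the intersections with $\R_+^d$ of the cubes of one of $3^d$ shifted dyadic grids. These boxes have side ratios at most $3$. So, with $d\sigma=(x^{b-\one}/w)^{p'}w\,dx$, the hypothesis gives for them
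\begin{equation}\label{Ap}
\|x^a\chi_Q\|_{L^{p,\infty}(w)}\,\sigma(Q)^{1/p'}\lesssim\eta_\mu(Q).
\end{equation}

Let $E\subset Q$ and $\eta_\mu(E)\ge\eta_\mu(Q)/2$. For a small fixed $\epsilon$, the set $E'=\{x\in E:\rho(x)\ge\epsilon\operatorname{diam}Q\}$ satisfies $\eta_\mu(E')\ge\eta_\mu(Q)/4$. On $E'$ the function $x^a$ is comparable to a constant. By H\"older's inequality,
$$
\eta_\mu(Q)\lesssim\|x^a\chi_{E'}\|_{L^p(w)}\sigma(E)^{1/p'}\lesssim\|x^a\chi_Q\|_{L^{p,\infty}(w)}\sigma(E)^{1/p'} .
$$
Comparing with \eqref{Ap}, we get $\sigma(Q)\lesssim\sigma(E)$.

Let $f\ge0$ be a test function and define $h$ by $h\,d\sigma=fy^{b-\one}dy$. Then $\|h\|_{L^p(\sigma)}=\|f\|_{L^p(w)}$. The Calder\'on--Zygmund decomposition with respect to $\eta_\mu$ provides boxes $Q$ and disjoint sets $E_Q\subset Q$, with $\eta_\mu(E_Q)\ge\eta_\mu(Q)/2$, such that the dyadic version of \eqref{HL} is controlled by
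$$
x^a\sum_Q\frac{\chi_{E_Q}(x)}{\eta_\mu(Q)}\int_Qh\,d\sigma .
$$
By disjointness and \eqref{Ap}, the $p$th power of its $L^{p,\infty}(w)$ norm is at most a constant times
$$
\sum_Q\Big(\frac1{\sigma(Q)}\int_Qh\,d\sigma\Big)^p\sigma(Q)\lesssim\sum_Q\int_{E_Q}(M_\sigma h)^p\,d\sigma\lesssim\int h^p\,d\sigma .
$$
Here $M_\sigma$ is the dyadic maximal operator with respect to $\sigma$.

(b) Say $1\in\E$. Choose an admissible $(p,\delta)$ with $L=\{1\}$ and $U=\emptyset$, so that all $\beta_i>0$. Let
$$
w(x)=x^\delta|x|^{p\len\beta}.
$$
If the distance from $Q$ to the origin is at least its side, then $w$ is comparable on $Q$ to a multiple of $x^\delta$. These cubes are harmless, because $[x^\delta]_{p,1}<\infty$ by Theorem \ref{thm:max}. Any other cube lies in a cube $(0,R)^d$ of comparable size.

The measure $w\,dx$ is homogeneous of degree $p\len b>0$, so the quotient in $[w]_{p,1}$ for $(0,R)^d$ does not depend on $R$. Let $R=1$. The first norm is finite by Lemma \ref{lem:lor}(c), since $w\le x^\delta$ there. The function in the second norm is $x^{b-\gamma}|x|^{-p\len\beta}$. It is bounded if $p=1$. If $p>1$, it is homogeneous of degree $-p\len b/p'$ and belongs to $L^{p'}(w)$ on $\{1/2<|x|<1\}$. By polar coordinates it is in $L^{p',\infty}(w)$. Hence $[w]_{p,1}<\infty$.

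On the other hand, \eqref{HL} gives $\WW_*\chi_{[1,2]^d}(x)\gtrsim x^a|z|^{-N}$ for $x=(u,z)$ with $u=x_1<1$ and $|z|>2$. On this set $w\,dx$ is a product measure. By Lemma \ref{lem:lor}(b), restricted weak type would imply
$$
\int_{|z|>2}\Big(\prod_{i\ge2}z_i^{p\alpha_i-1}\Big)|z|^{p\len\beta-pN}\,dz<\infty .
$$
But $\alpha_1=0$ and $\len\alpha+\len\beta=N$. The integrand is therefore homogeneous of degree $-(d-1)$, and the integral diverges.
\end{proof}

\section{Riesz transforms}\label{sec:riesz}

Formally $R_j=\partial_{x_j}\mathbb B_\nu^{-1/2}$, and $R_j^*$ is its adjoint with respect to $\eta_\nu$. For these operators the intervals $[\delta_i^-,\delta_i^+]$ with $i\ne j$ are given by \eqref{int}, while $[\delta_j^-,\delta_j^+]$ is as follows.
$$
\begin{array}{c|c|c}
&j\notin\E&j\in\E\\ \hline
R_j&[-p-1,\,(2\nu_j+2)p-1]&[(2\nu_j+1)p-1,\,2p-1]\\
R_j^*&[-1,\,(2\nu_j+3)p-1]&[2\nu_jp-1,\,p-1]
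\end{array}
$$
The sets $L,U$ and the conditions (C1)--(C3) refer to these intervals. For $d=1$, items (a)--(c) below are contained in \cite[Theorem 2.3, Proposition 2.4]{BHNV} and \cite[Theorem 4.2]{LN}. In that case weak type with $p>1$ never holds at an endpoint.

\begin{thm}\label{thm:riesz}
Let $d\ge1$, $1\le p<\infty$, $\delta\in\R^d$. Let $T$ be $R_j$ or $R_j^*$, where $\nu_j<1/2$ if $j\in\E$. On $(\R_+^d,x^\delta dx)$:
\begin{itemize}
\item[(a)] $T$ is of strong type $(p,p)$ if and only if $p>1$ and $\delta_i^-<\delta_i<\delta_i^+$ for all $i$;
\item[(b)] $T$ is of weak type $(p,p)$ if and only if $(p,\delta)$ is admissible and one of the following holds: {\rm(i)} $p=1$; {\rm(ii)} $L=U=\emptyset$; {\rm(iii)} $U=\emptyset$, $j\notin L$ and $p\le2$;
\item[(c)] $T$ is of restricted weak type $(p,p)$ if and only if $(p,\delta)$ is admissible;
\item[(d)] if $p>1$, $(p,\delta)$ is admissible and $L\cup U\ne\emptyset$, then $T$ is bounded from $L^{p,q}$ to $L^{p,\infty}$ exactly for $q=1$ when $U\ne\emptyset$ or $L=\{j\}$, and exactly for $q\le\min(p,2)$ otherwise.
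\end{itemize}
\end{thm}

The size estimates of Section \ref{sec:tech} do not give (iii). For this we need the following variant of Cotlar's inequality.

\begin{lem}\label{lem:cot}
Let $1<p<\infty$. Let $F_t(z)$ be measurable on $(0,\infty)\times\R^{d-1}$ and vanish for large $t$. Assume that $\sup_t|F_t(z)|+\|F_\cdot(z)\|_{L^2(dt/t)}\le\Theta(z)$. Then
$$
\Big\|\sup_{\epsilon>0}\Big|\int_\epsilon^\infty\partial_j\W_t*F_t\,\frac{dt}{\sqrt t}\Big|\,\Big\|_{L^p(dz)}\lesssim\|\Theta\|_{L^p(dz)} .
$$
\end{lem}

\begin{proof}
By monotone convergence we may assume that $F_t=0$ for small $t$. Let $V=\int_0^\infty\partial_j\W_t*F_t\,dt/\sqrt t$. Duality and the Littlewood--Paley inequality for the kernels $\sqrt t\,\partial_j\W_t$ give $\|V\|_{L^p(dz)}\lesssim\|\Theta\|_{L^p(dz)}$. We have $\W_\epsilon*V=\int_0^\infty\partial_j\W_{t+\epsilon}*F_t\,dt/\sqrt t$, and
\begin{align*}
\sqrt t\,|\partial_j\W_{t+\epsilon}*F_t|&\lesssim\sqrt{t/\epsilon}\,M\Theta,&&t<\epsilon,\\
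\sqrt t\,|\partial_j(\W_{t+\epsilon}-\W_t)*F_t|&\lesssim(\epsilon/t)\,M\Theta,&&t\ge\epsilon .
\end{align*}
Integrating against $dt/t$, we see that the supremum is controlled by $MV+M\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riesz}, sufficiency part]
In view of Proposition \ref{pro:suf}, one case remains: $p>1$, $U=\emptyset$ and $L=\{i\}$ with $i\ne j$. We must show that the global pairs give a bounded operator from $L^{p,q}$ to $L^{p,\infty}$, where $q=\min(p,2)$.

Write $x=(u,z)$ and $y=(v,\zeta)$ with $u=x_i$, $v=y_i$. Let $\ell$ be the side of the Whitney cube containing $x$. Let $P$ be the Whitney cube of $\R_+^{d-1}$ containing $z$, and let $\ell'\ge\ell$ be its side. By Proposition \ref{pro:hardy}(b),(c), the operator
$$
Xf=H_\infty^Lf+\sum_{S\ne\emptyset,\,L}H_1^Sf
$$
is of weak type $(p,p)$. Moreover $\A_rf(x)\le Xf(x)$ for $r>\ell$. We divide the global pairs into three groups.

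\emph{Group 1: $t\ge\ell'^2$ or $\zeta\notin3P$.} Here $\max(\sqrt t,|x-y|)\ge\ell'$. For $r>\ell'$ the set $S(x,r)$ contains an index other than $i$. By \eqref{glob} with $\sigma=\ell'$, the contribution is $O(Xf(x))$.

\emph{Group 2: $t<\ell^2$ and $\zeta\in3P$.} By \eqref{glob} with $\sigma=\ell$, the contribution is controlled by
$$
\int_0^{\ell^2}\sum_{r>\ell}\frac{\sqrt t}r\,\A_rf(x)\,\frac{dt}t\lesssim Xf(x).
$$

\emph{Group 3: $\ell^2\le t<\ell'^2$ and $\zeta\in3P$, with $v$ arbitrary.} This group is non-empty only if $\ell<\ell'$, and then $u=\rho(x)<8\ell$. Apply Lemma \ref{lem:ker}(c) in $u$ and Lemma \ref{lem:ker}(b) in $z$ to get
$$
k_t(x,y)=\pm u^{a_i}v^{b_i-1}W_t^{\mu_i}(0,v)\sqrt t\,\partial_j\W_t(z-\zeta)
+O\Big(\Big(\frac\ell{\sqrt t}+\frac{\sqrt t}{\ell'}\Big)G_t(x,y)\Big).
$$
By \eqref{glob}, $\int G_t(x,y)|f(y)|\,dy\lesssim Xf(x)$ for $t\ge\ell^2$. The factor in front of $G_t$ has a bounded integral over $(\ell^2,\ell'^2)$ with respect to $dt/t$. So the error contributes $O(Xf(x))$.

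The main term contributes at most $u^{a_i}Y(z)$, where
\begin{gather*}
Y(z)=\sup_{0<\epsilon<\ell'^2}\Big|\int_\epsilon^{\ell'^2}\partial_j\W_t*(F_t\chi_{3P})(z)\,\frac{dt}{\sqrt t}\Big|,\\
F_t(\zeta)=\int_0^\infty W_t^{\mu_i}(0,v)v^{b_i-1}f(v,\zeta)\,dv .
\end{gather*}
Since $b_i=n_i+\gamma_i/p$, we have
$$
|F_t|\lesssim\sum_k(2^k/\sqrt t)^{n_i}e^{-c4^k/t}c_k,
$$
with $c_k$ from Lemma \ref{lem:lor}(d). Hence $\sup_t|F_t|$ and $\|F_\cdot\|_{L^2(dt/t)}$ are both controlled by $\|(c_k)\|_{\ell^2}\le\|(c_k)\|_{\ell^q}$. Apply Lemma \ref{lem:cot} for each $P$ and sum, using that the weight is comparable to a constant on $3P$. Together with Lemma \ref{lem:lor}(d) this gives
$$
\|Y\|_p\lesssim\big\|\,\|(c_k)\|_{\ell^q}\big\|_p\lesssim\|f\|_{p,q}.
$$
Finally $u^{a_i}=u^{-\gamma_i/p}\in L^{p,\infty}$, and Lemma \ref{lem:lor}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riesz}, necessity part]
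Admissibility is necessary by Proposition \ref{pro:nec}. Items (a) and (c) of that proposition give the restrictions on $q$ in (d). Taking $q=p$ gives (b). Together with Proposition \ref{pro:nec}(b), this gives (a).
\end{proof}

It remains to consider $j\in\E$ with $1/2\le\nu_j<1$. For $d=1$, compensating the potential leads to bounded operators, see \cite[Theorem 4.3]{LN}. The corresponding kernel of $R_j$ with respect to $dy$ is $\pi^{-1/2}x^Ay^{B-\one}\widetilde K(x,y)$, where now
$$
\widetilde K(x,y)=\int_0^\infty\Big[(a_j+x_j\partial_{x_j})W_t^\mu(x,y)-\vartheta a_jW_t^\mu(0,y)\Big]\frac{dt}{\sqrt t}.
$$
We take $\vartheta=1$ if $N\le1$, and allow either $\vartheta=0$ or $\vartheta=1$ if $N>1$. For $R_j^*$ one uses its own $A,B$ and $\widetilde K(y,x)$. In higher dimensions compensation does not help.

\begin{pro}\label{pro:half}
Let $d\ge2$, $j\in\E$ and $1/2\le\nu_j<1$. Then neither $R_j$ nor $R_j^*$ is of restricted weak type $(p,p)$ with respect to $x^\delta dx$, for any $1\le p<\infty$ and $\delta\in\R^d$.
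\end{pro}

\begin{proof}
Let $u=x_j$ and $v=y_j$ lie in $[0,1]$, and let $z,\zeta\in[1,2]^{d-1}$. There $\widetilde K$ is continuous for $x\ne y$. The integral over $t>1$ is bounded, and so is the integral of the compensating term over $t<1$. If $uv=0$, then \eqref{logd} gives
$$
(a_j+u\partial_u)W_t^\mu=(a_j-u^2/2t)W_t^\mu\le-W_t^\mu .
$$
Keeping only $t\simeq|x-y|^2$, we obtain
\begin{equation}\label{sing}
-\widetilde K(x,y)\gtrsim|x-y|^{2-n_j-d}\qquad\text{if } uv=0\text{ and }|x-y|\text{ is small},
\end{equation}
since the exponent is negative.

In particular, $-\widetilde K\gtrsim1$ near $((0,z^0),(0,\zeta^0))$ for suitable $z^0\ne\zeta^0$. Assume restricted weak type. The first paragraph of the proof of Proposition \ref{pro:nec}, applied in the $j$th variable, gives $\alpha_j,\beta_j\ge0$. But $\alpha_j+\beta_j=1-2\nu_j$. Hence $\nu_j=1/2$, $n_j=1$ and $-A_j=B_j=\gamma_j/p\ne0$.

Let $V\subset[1,2]^{d-1}$ be a small cube and $f_\epsilon=\epsilon^{A_j}\chi_{(\epsilon,2\epsilon)\times V}$. The norm $\|f_\epsilon\|_p$ does not depend on $\epsilon$. For $z\in V$ and small $\epsilon$, \eqref{sing} gives
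$$
\lim_{u\to0}u^{-A_j}|Tf_\epsilon(u,z)|\gtrsim\int_V(\epsilon+|z-\zeta|)^{1-d}\,d\zeta\gtrsim\log\frac1\epsilon .
$$
This contradicts Lemma \ref{lem:lor}(b) as $\epsilon\to0$.
\end{proof}

\section{Vertical $g$-function}\label{sec:g}

The last operator is $g(f)(x)=\|\partial_t\WW_tf(x)\|_{L^2(t\,dt)}$. Its intervals are those in \eqref{int}. For $d=1$, items (a)--(c) below are found in \cite[Theorem 2.5]{BHNV} and \cite[Theorem 5.2]{LN}, apart from the case $p>1$, $L\ne\emptyset$ of (b) in the exotic setting.

\begin{thm}\label{thm:g}
Let $d\ge1$, $1\le p<\infty$, $\delta\in\R^d$, and let $\delta_i^\pm$, $L$, $U$ be as in Theorem \ref{thm:max}. On $(\R_+^d,x^\delta dx)$:
\begin{itemize}
\item[(a)] $g$ is of strong type $(p,p)$ if and only if $p>1$ and $\delta_i^-<\delta_i<\delta_i^+$ for all $i$;
\item[(b)] $g$ is of weak type $(p,p)$ if and only if the conditions of Theorem \ref{thm:max}{\rm(b)} hold and either $L=\emptyset$ or $p\le2$;
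\item[(c)] $g$ is of restricted weak type $(p,p)$ if and only if the conditions of Theorem \ref{thm:max}{\rm(c)} hold;
\item[(d)] if $p>1$, the conditions in {\rm(c)} hold and $L\cup U\ne\emptyset$, then $g$ is bounded from $L^{p,q}$ to $L^{p,\infty}$ exactly for $q=1$ when $U\ne\emptyset$, exactly for $q\le\min(p,2)$ when $U=\emptyset$ and $d\ge2$, and exactly for $q\le2$ when $U=\emptyset$ and $d=1$.
\end{itemize}
\end{thm}

In particular, for $0\ne\nu<1$ the one-dimensional exotic $g$-function is of weak type $(p,p)$ with respect to $x^{2\nu p-1}dx$ if and only if $p\le2$. Thus $g$ and $\WW_*$ have different mapping properties, even for the natural measure. Indeed, if $0<\nu<1$ and $p=1+1/\nu>2$, then $\WW_*$ is of weak type $(p,p)$ with respect to $\eta_\nu$ and $g$ is not.

\begin{proof}[Proof of Theorem \ref{thm:g}]
Sufficiency in all items is Proposition \ref{pro:suf} with $s=2$. Proposition \ref{pro:nec} gives necessity in (a), (c) and (d). Necessity in (b) follows from (c), and from (d) with $q=p$.
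\end{proof}

\end{document}
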